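# Miura transformations and the classification of confining mappings of additive E$_8$ form

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study three-point mappings that have the form of the additive E$_8^{(1)}$ discrete Painlevé equation, with an arbitrary rational right-hand side and arbitrary dependence on the independent variable. A single Miura transformation reduces all of them to one elementary recursion. We prove that, for slowly varying coefficients with non-zero drift, singularity confinement forces the mapping to act on Sakai surfaces with symmetry E$_6^{(1)}$, E$_7^{(1)}$ or E$_8^{(1)}$, with exactly quadratic degree growth. No periodicity of the singularity patterns is assumed. There are six types, three of which admit a right-hand side independent of the dependent variable. Two of these contain the equations of Ramani, Grammaticos and Willox, and the third has E$_8^{(1)}$ symmetry. Conversely, such right-hand sides suffice to realise every element of the three affine Weyl groups. We also answer those authors' question on the canonical E$_6^{(1)}$ form and prove their conjecture on the autonomous mapping.

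PACS numbers: 02.30.Ik, 05.45.Yv

Keywords: discrete Painlevé equations, Miura transformations, singularity confinement, affine Weyl groups

## 1. Introduction

Singularity confinement [1] is the tool with which most discrete Painlevé equations were found. Since it does not by itself guarantee integrability [2], it is normally used in a restricted way: one starts from an integrable autonomous mapping and lets the coefficients vary while the singularity patterns are kept fixed.

For fixed patterns the theory is well developed. The equations classified by Sakai [3] have at most quadratic degree growth [4]. Mase [5] proved that a mapping with a space of initial conditions, unbounded degrees and zero entropy is one of them. The link between the growth of the coefficients and that of the degrees, observed in [6], was established for a large class of mappings in [7]. These results assume that every step acts in the same way on the Picard group. Examples in [5] show that a regularisable mapping can otherwise have essentially any degree growth.

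The mappings considered in this paper are
$$\frac{(x_n-x_{n+1}+a_{n+1}^2)(x_n-x_{n-1}+a_n^2)+4a_na_{n+1}x_n}{a_n(x_n-x_{n+1}+a_{n+1}^2)+a_{n+1}(x_n-x_{n-1}+a_n^2)}=2R_n(x_n),\tag{1}$$
where $a_n\neq0$ (usually written $z_n+z_{n-1}$) and $R_n$ is rational. The general additive E$_8^{(1)}$ equation [8] is of this form.

Ramani, Grammaticos and Willox [9] examined the case where $R_n(x)=A_n$ does not depend on $x$, which we call the *simple equation*. Taking $a_n=2z$ and $2A_n=Nz$ with integer $N$, they found slow degree growth for $N=2,4,6,8,10$ and conjectured that there are no other integrable cases. They deautonomised the case $N=8$ to a new E$_7^{(1)}$ equation. The case $N=10$ leads to an E$_6^{(1)}$ equation, and they asked whether it can be brought to the canonical form
$$(X_n+X_{n+1})(X_n+X_{n-1})=\Phi_n(X_n).\tag{2}$$
Later work dealt with the multiplicative analogue [10], with the periodic patterns of trihomographic systems [11], and with dynamical degrees for certain fixed patterns [12].

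Here we assume neither an autonomous starting point nor a fixed pattern. We call (1) *confining* if finitely many blow-ups of the $\mathbb P^1\times\mathbb P^1$ of initial data $(x_0,x_1)$ give a surface on which every $x_n$, $n\geq0$, is a morphism to $\mathbb P^1$. Our assumption on the coefficients is the following.

**(H)** *The degrees of the $R_n$ are bounded. There is a positive sequence $\rho_n$, with $\rho_{n+1}/\rho_n\to1$, such that $a_n$ and all the roots of $R_n(\xi^2)=\xi$ are $O(\rho_n)$. For some $T$ and $\gamma>0$, and all large $n$,*
$$\mathrm{Re}\,(a_{n+1}+\dots+a_{n+T})\geq\gamma\rho_n.$$

One may first multiply $a_n$ and $R_n$ by a non-zero constant and $x_n$ by its square. Thus (H) covers the usual "linear plus periodic" coefficients. It also covers, for instance, every simple equation with bounded coefficients and $\mathrm{Re}\,a_n\geq1$, however irregular.

Our main result (Theorem 2) classifies the confining equations that satisfy (H) and shows that all of them are integrable. Theorem 3 shows that the simple equation alone realises every element of the affine Weyl groups E$_6^{(1)}$, E$_7^{(1)}$ and E$_8^{(1)}$. Theorems 1 and 4 settle the question and the conjecture of [9].

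Several ingredients are known. The action of Weyl groups with T-shaped diagrams on blow-ups along three concurrent curves appears in the work of Tsuda [13] and Boalch [14]. For autonomous maps, McMullen [15] and Diller [16] related the motion along an invariant cubic to the action on the Picard group, and our conservation law is a non-autonomous relative of that idea. The degree count of section 6 follows Halburd [17].

## 2. From the E$_8^{(1)}$ form to the canonical E$_6^{(1)}$ form

In terms of
$$P_n=\frac{x_n-x_{n+1}+a_{n+1}^2}{2a_{n+1}},\qquad Q_n=\frac{x_n-x_{n-1}+a_n^2}{2a_n},$$
the left-hand side of (1) is $2(P_nQ_n+x_n)/(P_n+Q_n)$. The simple equation is therefore the system
$$(P_n-A_n)(Q_n-A_n)=A_n^2-x_n,\qquad Q_{n+1}=a_{n+1}-P_n,\qquad x_{n+1}-Q_{n+1}^2=x_n-P_n^2.\tag{3}$$

This system also makes sense when $a_{n+1}=0$, in which case $x_{n+1}=x_n$. That remark allows us to treat every right-hand side. Following [18,19], put $x_n=\xi^2$ and $G(y)=(y-\xi)/(y+\xi)$, so that (1) reads $G(P_n)G(Q_n)=G(R_n)$. Write $R_n=R^+/R^-$ with coprime polynomials, and factorise
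$$R^+(\xi^2)+\xi R^-(\xi^2)=\text{const}\prod_{i=1}^M(A^{(i)}+\xi).$$
Then $G(R_n)=\prod_iG(A^{(i)})$, and the $A^{(i)}$ are the roots of $R_n(\xi^2)=\xi$. Coprimality gives $A^{(i)}+A^{(j)}\neq0$ for $i\ne j$.

Since $G(-y)=1/G(y)$, one step of (1) is a *block* of $M$ steps of (3), with coefficients $A^{(1)},\dots,A^{(M)}$ and with $a=0$ between them. From now on $n$ numbers the steps of (3).

Choose $t_n$ with $t_n-t_{n-1}=a_n$, and set
$$\mu_n=t_{n-1}+A_{n-1},\qquad \nu_n=t_n-A_n,\qquad c_n=\mu_n-\nu_n.$$
Our Miura transformation is
$$v_n=t_n-Q_n,\qquad x_n=A_n^2+(v_n-\nu_n)(v_{n+1}-\mu_{n+1}),\tag{4}$$
where the second relation is the first equation of (3), because $P_n=v_{n+1}-t_n$. It extends the variables $w_n$ introduced case by case in [9].

From (3) we have $x_n-Q_n^2=(A_n-Q_n)(P_n+Q_n)$ and $x_n-P_n^2=(A_n-P_n)(P_n+Q_n)$. The last equation of (3) thus becomes
$$(v_{n+1}-v_n)(v_n-\nu_n)=(v_{n-1}-v_n)(v_n-\mu_n).\tag{5}$$
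Conversely, any two sequences $\mu_n,\nu_n$ arise in this way, with
$$2A_n=\mu_{n+1}-\nu_n,\qquad 2a_{n+1}=\mu_{n+2}-(\nu_n+c_{n+1}).\tag{6}$$

To reach the form (2) we need a second transformation, modelled on the variable $y_n$ of [9]. For constants $b,b'$ let
$$u_n(b,b')=\frac{(v_n-b)(v_{n+1}-b')}{v_n-v_{n+1}}-b,$$
which is symmetric in $b,b'$. Direct expansion gives
$$u_n^-:=u_n+v_n=\frac{(v_n-b)(v_n-b')}{v_n-v_{n+1}},\qquad u_n^+:=u_n+b+b'-v_{n+1}=\frac{(v_{n+1}-b)(v_{n+1}-b')}{v_n-v_{n+1}},\tag{7}$$
and hence
$$u_n^-u_n^+=(u_n+b)(u_n+b').\tag{8}$$
Equation (5) says that
$$u_n^-(\mu_n,b)=-u_{n-1}^+(\nu_n,b).\tag{9}$$

Take first $u=u_n(\mu_n,\nu_{n+1})$. From (5), (7) and (8) we obtain
$$\begin{aligned}(v_n-v_{n-1})(v_n+u)&=(v_n-\nu_n)(v_n-\nu_{n+1}),\\ (v_n+u)(u+\mu_n+\nu_{n+1}-v_{n+1})&=(u+\mu_n)(u+\nu_{n+1}),\\ (u+\mu_n+\nu_{n+1}-v_{n+1})(v_{n+2}-v_{n+1})&=(v_{n+1}-\mu_n)(v_{n+1}-\mu_{n+1}).\end{aligned}\tag{10}$$

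Next take $U=u_n(\nu_{n+1},\nu_{n+2})$. By (9),
$$u_{n+1}(\mu_{n+1},\nu_{n+2})=-U-\nu_{n+1}-\nu_{n+2},\qquad u_{n+2}(\mu_{n+1},\mu_{n+2})=U-c_{n+1}.$$
The quantity $u^+_{n+2}(\mu_{n+1},\mu_{n+2})$ is therefore $V=U+\nu_{n+1}+\mu_{n+2}-v_{n+3}$, and we find
$$\begin{aligned}(v_n-v_{n-1})(v_n+U)&=\frac{(v_n-\nu_n)(v_n-\nu_{n+1})(v_n-\nu_{n+2})}{v_n-\mu_n},\\ (v_n+U)\,V&=\frac{(U+\nu_{n+1})(U+\nu_{n+2})(U+\mu_{n+2}-c_{n+1})}{U+\nu_{n+2}-c_{n+1}},\\ V\,(v_{n+4}-v_{n+3})&=\frac{(v_{n+3}-\mu_{n+1})(v_{n+3}-\mu_{n+2})(v_{n+3}-\mu_{n+3})}{v_{n+3}-\nu_{n+3}}.\end{aligned}\tag{11}$$
The outer relations follow from (5) and (7). For the middle one, multiply the identities (8) at $n$ and $n+2$, divide by the one at $n+1$, and use (9).

We now build the sequence $X$ from triples. Given an index $n$ and a constant $g$, there are two choices:

- the *short* triple $v_n-g,\ u+g,\ g'-v_{n+1}$, where $g+g'=\mu_n+\nu_{n+1}$;
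- the *long* triple $v_n-g,\ U+g,\ g'-v_{n+3}$, where $g+g'=\nu_{n+1}+\mu_{n+2}$.

The next triple starts at $n+2$ or $n+4$ respectively, with constant $g'$. The sums of neighbouring terms are exactly the factors on the left of (10) or (11). At each junction two consecutive $X$ are affine functions of two consecutive $v$, so the transformation is invertible. Alternating short and long triples gives six values of $X$ for six values of $v$. We have proved the following.

**Theorem 1.** *Every simple equation, whatever its coefficients, is birationally equivalent to an equation of the form (2). Short triples give three steps of (2) for two steps of (1), with every $\Phi_n$ a monic quadratic polynomial. Alternating triples give one $X_n$ for each $x_n$, by formulae of bounded degree whose shape depends on $n$ modulo 6.*

This applies in particular to the non-autonomous $N=10$ equation of [9]. In its autonomous limit, with $t_n=2zn$ and $g=2z(n-1)$, short triples give the right-hand sides $(X+z)(X+3z)$, $(X-z)(X+5z)$, $(X+z)(X+3z)$, repeated with period three.

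## 3. Singularity confinement for arbitrary coefficients

Let $S_n=\mathbb P^1\times\mathbb P^1$ have coordinates $(v_{n-1},v_n)$. Equation (5) defines a map $\varphi_n:S_n\dashrightarrow S_{n+1}$ by
$$v_{n+1}=v_{n-1}+c_n\frac{v_n-v_{n-1}}{v_n-\nu_n}.$$
If $c_n=0$ this is an isomorphism. Otherwise it blows up $(\nu_n,\nu_n)$ and $(\infty,\mu_n)$, and then contracts the line $v_n=\mu_n$ to $(\mu_n,\mu_n)$ and the line $v_n=\nu_n$ to $(\nu_n,\infty)$. By (4), the function $x_n$ on $S_{n+1}$ has the two simple base points $(\nu_n,\infty)$ and $(\infty,\mu_{n+1})$.

Three curves are preserved by all the $\varphi_n$. The first is the diagonal $C$, with the common value of the $v_n$ as coordinate. The others are $L_0$ and $L_1$, where on $L_\epsilon$ the variables with index of parity $\epsilon$ are finite and the others are infinite. On each $S_n$ we use the finite variable as the coordinate on $L_\epsilon$. The three curves meet only at $(\infty,\infty)$. If $n\equiv\epsilon\pmod2$, then $\varphi_n$ keeps the coordinates on $C$ and $L_\epsilon$, and adds $c_n$ to the coordinate on $L_{1-\epsilon}$.

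Consider three finite lists of complex numbers,
$$e=(e_1,\dots,e_k),\qquad f^0=(f^0_1,\dots,f^0_{l_0}),\qquad f^1=(f^1_1,\dots,f^1_{l_1}).$$
We say that they obey the *exchange rules* if, at each step $n\equiv\epsilon$ with $n\geq n_0$:

(a) one entry of $f^\epsilon$ equals $\mu_n$ and is replaced by $\nu_n$;

(b) if $c_n\neq0$, one entry of $e$ equals $\nu_n$ and is replaced by $\mu_n$;

(c) $c_n$ is added to every entry of $f^{1-\epsilon}$.

Entries keep their labels, and an entry is said to be *used* when it is replaced. By (6), $2A_n$ and $2a_n$ are differences of entries at time $n+1$. Moreover $a_{n+1}=0$ if the same entry of $f^\epsilon$ is used at steps $n$ and $n+2$.

Suppose that such lists exist. Let $Y_n$ be the blow-up of $S_n$ at the points of $C,L_0,L_1$ whose coordinates are listed in $e,f^0,f^1$. A repeated entry means a repeated blow-up on the strict transform of the curve. Once the base points of $\varphi_n$ and $\varphi_n^{-1}$ have been blown up, the rules say that the remaining centres correspond. Hence $\varphi_n$ lifts to an isomorphism $Y_n\to Y_{n+1}$. Both base points of $x_n$ are blown up in $Y_{n+1}$. The finitely many earlier $x_n$ can be resolved by further blow-ups, so the equation is confining.

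Conversely, let all the $x_n$ be morphisms on a surface $Y$. After further blow-ups we may assume that $C,L_0,L_1$ are curves on $Y$. We shall use the fact that a birational map $Y\dashrightarrow Z$ of smooth projective surfaces is a morphism exactly when its inverse contracts no curve [20], that is, when every curve of $Z$ is a curve on $Y$.

Let $Z_n=\mathbb P^1\times\mathbb P^1$ have coordinates $(x_n,Q_n)$. Its line $x_n=\infty$ is $L_0$ or $L_1$. If $a_n\neq0$, its other curves are curves of the $(x_{n-1},x_n)$-surface, which $Y$ dominates. So $Q_n$ is a morphism on $Y$ whenever $a_n\ne0$, and $Y$ dominates the ruled surfaces at both ends of each block, with coordinates $(x,Q)$ and $(x,-P)$.

Inside a block, each step is a homography in $Q$ that degenerates only over $x=\infty$ and $x=A_m^2$. We need therefore only consider the fibres over a finite value $x_*$. If $A_m^2=x_*$ for at most one $m$ in the block, each such fibre belongs to one of the two end surfaces. If this happens for several $m$, these $A_m$ are equal and non-zero. Near $\xi=A_m$, each of the corresponding steps divides $G(Q)$ by $\xi-A_m$, up to a unit, and the other steps multiply it by a unit. The successive fibres are then the exceptional curves of a chain of blow-ups, each centred on the preceding one. As $Y$ contains the last curve of the chain, it contains them all.

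Thus every $v_n$ is a morphism, and $Y$ is a blow-up of each $S_n$. Let the lists record, with repetitions, the finite coordinates of the centres lying on the strict transforms of $C,L_0,L_1$. Since $x_{n-1}$ is a morphism, $(\infty,\mu_n)$ is a centre. Since $v_{n+1}$ is a morphism, so is $(\nu_n,\nu_n)$ when $c_n\neq0$. Hence $Y$ dominates the surface that resolves $\varphi_n$, and the remaining blow-ups are the same for $S_n$ and $S_{n+1}$. This gives (a)–(c), and we conclude:

**Proposition.** *Equation (1) is confining if and only if there exist three finite lists obeying the exchange rules.*

## 4. Classification of the confining equations

We now assume that (1) is confining and satisfies (H). Say that a sequence $h(n)$ with increments $O(\rho_n)$ *drifts* if $\mathrm{Re}\,(h(n+T)-h(n))\geq\gamma\rho_n$ for some $T$ and $\gamma>0$, and all large $n$. The blocks have bounded length, and we take $\rho_n$ constant on each of them. Then $t_n$ drifts, with a larger $T$ if necessary.

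Summing the defining inequality and using $\rho_{n+1}/\rho_n\to1$ shows that a drifting sequence has the following property. For every $K$ there is a $T'$ such that
$$|h(m)-h(n)|>K(\rho_m+\rho_n)\qquad\text{for all large $n$ and all } m>n+T'.\tag{12}$$

*The singularity patterns have bounded length.* Let $\sigma_\epsilon(n)$ be the sum of the $c_m$ with $n_0\leq m<n$ and $m\equiv\epsilon$, and put
$$h_\epsilon=\sigma_{1-\epsilon}-t,\qquad b_j^\epsilon=\sigma_{1-\epsilon}-f_j^\epsilon.$$
By the exchange rules, $b^\epsilon_j$ changes only when its entry is used. It then increases by $c_n$, and at that time it lies within $O(\rho_n)$ of $h_\epsilon$. Consequently
$$\sum_jb_j^\epsilon=h_{1-\epsilon}+t+\text{const}.\tag{13}$$

We claim that $h_0$ and $h_1$ drift. Suppose that $h_0$ does not, the other case being symmetric. For each integer $J$ we can then choose $n_J$ with
$$\mathrm{Re}\,(h_0(n_J+J)-h_0(n_J))<\rho_{n_J},$$
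and so large that $|\rho_n/\rho_{n_J}-1|<1/J$ on the window $n_J\leq n\leq n_J+J$. Put $n=n_J+Js$ and interpolate linearly. Subtract $h_\epsilon(n_J)$ from $h_\epsilon$ and from the $b_j^\epsilon$, subtract $t_{n_J}$ from $t$, and divide everything by $J\rho_{n_J}$.

The resulting functions of $s\in[0,1]$ are uniformly Lipschitz. Along a subsequence they converge uniformly, except for some $b_j^\epsilon$ that may tend to infinity. Those are eventually unused in the window, hence constant there, and can be ignored. Denote the limits by hats.

Each $\hat b_j^\epsilon$ is locally constant where it differs from $\hat h_\epsilon$. On the set where the two agree, their derivatives agree almost everywhere. Let $\kappa_\epsilon(s)$ be the number of $j$ with $\hat b_j^\epsilon(s)=\hat h_\epsilon(s)$. We have $\kappa_\epsilon\geq1$, since an entry of $f^\epsilon$ is used at every second step. Differentiating the limit of (13) gives, almost everywhere,
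$$\kappa_0\hat h_0'=\hat h_1'+\hat t',\qquad\kappa_1\hat h_1'=\hat h_0'+\hat t',$$
and therefore
$$(\kappa_0\kappa_1-1)\,\hat h_0'=(\kappa_1+1)\,\hat t'.$$
As $\mathrm{Re}\,\hat t'\geq\gamma/T$, we must have $\kappa_0\kappa_1>1$ and $\mathrm{Re}\,\hat h_0'>0$. This contradicts $\mathrm{Re}\,(\hat h_0(1)-\hat h_0(0))\leq0$ and proves the claim.

If $n<m$ are consecutive uses of an entry of $f^\epsilon$, then $h_\epsilon(m)-h_\epsilon(n)=O(\rho_m+\rho_n)$. For an entry of $e$ the same estimate holds for $t$. By (12), $m-n$ is bounded in both cases. Now delete the entries that are used only finitely often, and increase $n_0$. Each remaining entry was used a bounded time before $n$, so that
$$e_i(n)=t_n+O(\rho_n),\qquad f_j^\epsilon(n)=t_n+O(\rho_n).\tag{14}$$

*A conservation law.* An even step adds $c_n$, $-c_n$ and $l_1c_n$ to the sums of the lists $e$, $f^0$ and $f^1$ respectively, and an odd step acts symmetrically. Hence
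$$I=(l_0l_1-1)\sum_ie_i-(l_1+1)\sum_jf_j^0-(l_0+1)\sum_jf_j^1\tag{15}$$
does not depend on $n$. Substituting (14), we get $I=\Delta\,t_n+O(\rho_n)$, where
$$\Delta=k(l_0l_1-1)-2l_0l_1-l_0-l_1.$$
If $\Delta\neq0$, then $t_m-t_n=O(\rho_m+\rho_n)$ for all large $m$ and $n$, contradicting (12). Therefore $\Delta=0$. This forces $k\geq3$, and with $p=k-1$, $q_\epsilon=l_\epsilon+1$ it reads
$$\frac1p+\frac1{q_0}+\frac1{q_1}=1.$$
Up to the exchange of $l_0$ and $l_1$ there are six solutions.

| $(k;l_0,l_1)$ | $\{p,q_0,q_1\}$ | surface | symmetry |
|---|---|---|---|
| $(4;2,2)$ | $\{3,3,3\}$ | A$_2^{(1)*}$ | E$_6^{(1)}$ |
| $(3;3,3)$, $(5;1,3)$ | $\{2,4,4\}$ | A$_1^{(1)*}$ | E$_7^{(1)}$ |
| $(3;2,5)$, $(4;1,5)$, $(7;1,2)$ | $\{2,3,6\}$ | A$_0^{(1)**}$ | E$_8^{(1)}$ |

*The surfaces.* On $Y_n$ the divisor $C+L_0+L_1$ is anticanonical. Its components pass through one point, with distinct tangents, and have self-intersections $1-p$, $1-q_0$, $1-q_1$.

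In the first row of the table they are three concurrent $(-2)$-curves. In the second row, contracting the $(-1)$-curve leaves two tangent $(-2)$-curves. In the third row, two contractions leave a cuspidal curve of self-intersection zero. These are Sakai's generalised Halphen surfaces of the types shown [3]. The isomorphisms $Y_n\to Y_{n+1}$ descend to them, because they preserve each of the three curves.

*The Weyl group.* Identify all the $Y_n$ with $Y_{n_0}$. Its Picard group has a basis consisting of $H_0,H_1$, the fibre classes of the even and the odd coordinate, and the exceptional classes $E_i,F_j^\epsilon$. The orthogonal complement of $C,L_0,L_1$ is spanned by the differences of the classes $E_i$ and $H_\epsilon-F_j^\epsilon$. It has the simple roots
$$E_i-E_{i+1},\qquad H_\epsilon-E_1-F_1^\epsilon,\qquad F_j^\epsilon-F_{j+1}^\epsilon.$$
They form a T-shaped diagram with centre $E_1-E_2$ and arms $p,q_0,q_1$, which is the affine diagram in the table. Let $W$ be its Weyl group and $\delta$ its null root.

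By section 3, a step with $c_n\neq0$ that uses $e_i$ and $f_j^\epsilon$ changes the basis by the reflection in $H_\epsilon-E_i-F_j^\epsilon$, possibly after a permutation of equal entries. A step with $c_n=0$ leaves the basis unchanged. The basis at time $n$ is thus the image of the initial one under some $w_n\in W$ of length $O(n)$.

Define a linear function $\chi$ by $\chi(H_\epsilon)=0$, $\chi(E_i)=e_i(n_0)$ and $\chi(F_j^\epsilon)=-f_j^\epsilon(n_0)$. The root just mentioned has intersection $1$ with $E_i$, $-1$ with $H_\epsilon-F_j^\epsilon$, $1$ with every $H_{1-\epsilon}-F_{j'}^{1-\epsilon}$, and $0$ with the other classes of this kind. Comparison with the exchange rules gives, by induction,
$$e_i(n)=\chi(w_nE_i),\qquad f_j^\epsilon(n)=\chi\big(w_n(H_\epsilon-F_j^\epsilon)\big).\tag{16}$$

*The degree growth.* Write $w_n=\mathcal T_{\lambda_n}\bar w_n$, with $\bar w_n$ in the finite Weyl group and $\lambda_n$ in the finite root lattice. The translations are given by [21]
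$$\mathcal T_\lambda(y)=y+(y\cdot\delta)\lambda-\Big(y\cdot\lambda-\tfrac12(y\cdot\delta)|\lambda|^2\Big)\delta,\qquad|\lambda|^2=-\lambda\cdot\lambda.\tag{17}$$
For $H=H_0+H_1$ we have $H\cdot\delta>0$ and
$$H\cdot w_nH=\tfrac12(H\cdot\delta)^2|\lambda_n|^2+O(1+|\lambda_n|).$$
The Miura transformation and its inverse have bounded degree, so this is the degree of the iterates of (1), up to bounded factors.

Since $w_n$ has length $O(n)$, we have $|\lambda_n|=O(n)$. This gives the upper bound $O(n^2)$ for the degrees, as in [4]. By (16) and (17), differences of entries are $O(n)$, and hence so are $a_n$ and $A_n$. It remains to bound $|\lambda_n|$ from below.

Suppose first that $\chi(\delta)=0$. Then differences of entries take finitely many values, and so do the $a_n$. The drift condition now implies that $\rho_n$ is bounded and that $\mathrm{Re}\,t_n$ grows at least linearly. But (14), (16) and (17) give $t_n=O(1+|\lambda_n|)$, so $|\lambda_n|$ grows at least linearly.

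Suppose next that $\chi(\delta)\neq0$. By (14), $\chi(w_n\alpha)=O(\rho_n)$ for every simple root $\alpha$. Since $w_n\delta=\delta$, this shows that $\rho_n$ is bounded below, and (17) then gives $1+|\lambda_n|=O(\rho_n)$.

Let $\Sigma_n=\sum_{m\leq n}\rho_m$, so that $\rho_n=o(\Sigma_n)$. The drift condition gives $\Sigma_n=O(|t_n|)$, while (14), (16) and (17) give $t_n=O(1+|\lambda_n|^2+\rho_n)$. Hence
$$\Sigma_n=O(1+|\lambda_n|^2)=O(\rho_n^2).$$
It follows that $\sqrt{\Sigma_n}-\sqrt{\Sigma_{n-1}}\geq\rho_n/(2\sqrt{\Sigma_n})$ is bounded below by a positive constant. So $\sqrt{\Sigma_n}$, and with it $|\lambda_n|$, grows at least linearly.

Finally, $l_\epsilon=1$ forces the same entry to be used at steps $n$ and $n+2$, and hence $a_{n+1}=0$. This is impossible for a simple equation. We have reached our main result.

**Theorem 2.** *Let equation (1) satisfy (H). It is confining if and only if it admits lists that obey the exchange rules and whose lengths are one of the six in the table, up to the exchange of $l_0$ and $l_1$. In that case:*

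*(i) for large $n$ it acts by isomorphisms between generalised Halphen surfaces of the type shown;*

*(ii) the degree of its $n$-th iterate lies between two positive multiples of $n^2$;*

*(iii) its coefficients $a_n$ and $A_n$ are $O(n)$.*

*For a simple equation only the types $(4;2,2)$, $(3;3,3)$ and $(3;2,5)$ are possible.*

These three types are realised in the next section. The other three also occur. Take $\nu_n=n$ and let $(c_{2m},c_{2m+1})$ be $(4,6)$, $(3,5)$ or $(6,8)$. This gives autonomous mappings with $R$ linear in $x$, of types $(5;1,3)$, $(4;1,5)$ and $(7;1,2)$ respectively.

## 5. An E$_8^{(1)}$ system and the realisation of the Weyl groups

The exchange rules can be used to construct equations. We choose the initial entries freely, prescribe which entries are used at each step, and read off $\mu_n$ and $\nu_n$.

The surfaces obtained in this way are the general ones of their type. Indeed, the form $dv_{n-1}\wedge dv_n/(v_n-v_{n-1})$ has its poles along $C+L_0+L_1$ and has residue $dv$ on $C$, up to sign. Each simple root is the difference of two curves that miss $L_0$ and $L_1$ and meet $C$ at points whose coordinates are entries. Sakai's root variables are therefore proportional to the values of $\chi$ on the simple roots. These values are arbitrary, and for the three types in question they determine the surface [3,19].

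The simplest prescription is to use the entries of each list cyclically. This amounts to
$$\mu_n=\nu_{n+k},\qquad\mu_{n+2l}=\nu_n+c_{n+1}+c_{n+3}+\dots+c_{n+2l-1},\tag{18}$$
with $l=l_\epsilon$ for $n\equiv\epsilon$. The type $(4;2,2)$ gives the $N=10$ equation of [9].

For $k=3$, put $\nu_{n+1}-\nu_n=2\zeta_{n-1}$. Then
$$a_n=\zeta_{n-2}+\zeta_{n+2},\qquad A_n=\zeta_{n-1}+\zeta_n+\zeta_{n+1}+\zeta_{n+2},\tag{19}$$
and $c_n=2(\zeta_{n-1}+\zeta_n+\zeta_{n+1})$. The second condition in (18) becomes
$$\zeta_{n-1}+\zeta_{n+2l+1}=\zeta_{n+2}+\zeta_{n+4}+\dots+\zeta_{n+2l-2}.\tag{20}$$
For $l_0=l_1=3$ this is the constraint that defines the E$_7^{(1)}$ equation of [9].

Now take $l_0=2$ and $l_1=5$, and write $\zeta_{2m+1}=\theta_m$. For even $n$, condition (20) gives $\zeta_{2m}=\theta_{m-2}+\theta_{m+1}$. For odd $n$ it then reduces to
$$\theta_{m+7}-\theta_{m+3}-\theta_{m+2}+\theta_{m-2}=0,$$
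whose characteristic polynomial is $(\lambda^4-1)(\lambda^5-1)$. Hence
$$\zeta_{2m+1}=\theta_m,\qquad\zeta_{2m}=\theta_{m-2}+\theta_{m+1},\qquad\theta_m=\alpha m+\beta+\phi_4(m)+\phi_5(m),\tag{21}$$
where $\phi_j$ has period $j$ and zero mean.

The simple equation with coefficients (19) and (21) has eight parameters besides $\alpha$, and is a discrete Painlevé equation with symmetry E$_8^{(1)}$. For constant $\theta_m$ the $a_n$ alternate between two values in the ratio $2:1$, which explains why a search with constant $z$ cannot detect it. The periods 4 and 5 also occur in a trihomographic system of [11], and we do not claim that the underlying Weyl group element is new.

Condition (20) also shows that slow variation cannot be dropped from (H). For $l_0=l_1=4$ it has the solution $\zeta_n=\lambda^n$, where $\lambda>1$ is a root of $\lambda^{10}-\lambda^7-\lambda^5-\lambda^3+1$. This equation is confining and satisfies the rest of (H) with $\rho_n=\lambda^n$, but it violates conclusion (iii).

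We turn to general prescriptions. Fix one of the types $(4;2,2)$, $(3;3,3)$, $(3;2,5)$. We continue to use the entries of $f^0$ and $f^1$ cyclically. We always use the entry $e_1$, but allow the list $e$ to be relabelled between steps by any permutation in $\mathfrak S_k\subset W$.

Let $r_m$ be the reflection at the $m$-th step, whose root has the form $H_\epsilon-E_1-F_j^\epsilon$. The sequence $r_m$ has period $2l_0l_1$. It lies in the finite group generated by two arms of the diagram, without the centre. Hence $r_1r_2\cdots r_{T_1}=1$ for some multiple $T_1$ of the period. Call $T_1$ steps a *round*, and put $y_m=r_1\cdots r_m$, with $y_0=1$.

Let $\tau$ be the transposition of $e_1$ and $e_2$. A round whose only relabelling is $\tau$, applied after the $m$-th step, produces the element $\tau_m=y_m\tau y_m^{-1}$. A round with one initial relabelling produces any element of $\mathfrak S_k$. Successive rounds produce all products of these elements. Since the elements have finite order, the products form a subgroup $W'$ of $W$.

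The roots of $r_m$ and $\tau$ have intersection number 1, so $r_m=\tau(r_m\tau r_m)\tau$. Conjugating by $y_{m-1}$, we obtain
$$y_my_{m-1}^{-1}=\tau_{m-1}\tau_m\tau_{m-1}\in W'.$$
Thus $W'$ contains every $y_m$, and hence every $r_m$. Together with $\mathfrak S_k$ these generate $W$, so $W'=W$.

Given $w\in W$, choose a succession of rounds that produces $w$ and repeat it periodically. Each step is an invertible linear transformation of the entries. Since $l_0,l_1\geq2$, each $2a_n$ is a difference of two entries with different labels, and so is each $c_n$. All these quantities are therefore non-zero when the initial entries avoid countably many hyperplanes, and we obtain a simple equation.

Some power of $w$ is a translation. By (16) and (17), $a_n$ and $A_n$ are then affine in $n$ on each residue class modulo some integer. We have proved:

**Theorem 3.** *Let $w$ be any element of the affine Weyl group of type E$_6^{(1)}$, E$_7^{(1)}$ or E$_8^{(1)}$. There is a simple equation, a fixed number of whose steps reproduce the birational action of $w$ on the very general additive Sakai surface of that type. Its coefficients are affine in $n$ on each residue class modulo some integer.*

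In particular, every additive E$_8^{(1)}$ discrete Painlevé equation with very general parameters is birationally equivalent to an iterate of a simple equation. For E$_7^{(1)}$ and E$_6^{(1)}$ the same holds after taking a square or a cube, which removes the diagram automorphism.

## 6. The autonomous mapping

We return to $a_n=2z$ and $2A_n=Nz$, now with any complex $N$. Scaling to $z=1/2$, we have $\nu_n=n-N/4$ and $\mu_n=\nu_n+c$, where $c=N/2-1$. If $N=2$ then $v_{n+1}=v_{n-1}$ and the degrees are bounded, so we assume $c\neq0$.

Let $\Gamma_1\subset S_1$ be the line on which $v_0$ has a very general constant value, and let $\Gamma_n\subset S_n$ be its image. Let $d_n$ be the degree of $v_n$ on this curve, so that $d_0=0$ and $d_1=1$. Denote by $m_n$ and $m_n'$ the multiplicities of $\Gamma_n$ at $(\nu_n,\nu_n)$ and $(\infty,\mu_n)$. The description of $\varphi_n$ in section 3 gives
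$$d_{n+1}=d_n+d_{n-1}-m_n-m_n'.\tag{22}$$
It also shows that $\Gamma_{n+1}$ has multiplicity $U_n=d_n-m_n'$ at $(\mu_n,\mu_n)$ and multiplicity $V_n=d_n-m_n$ at $(\nu_n,\infty)$.

We trace the two base points of $\varphi_n$ backwards. The map $\varphi_i^{-1}$ is a local isomorphism away from the lines $v_i=\mu_i$ and $v_i=\nu_i$.

The point $(\nu_n,\nu_n)$ keeps its coordinate on $C$. It meets one of these lines only when $\nu_n=\mu_i$, that is, when $i=n-c$. So $m_n=U_{n-c}$ if $c$ is a positive integer less than $n$.

The point $(\infty,\mu_n)$ goes back to $(\mu_n-lc,\infty)\in S_{n-2l+1}$, for $l=1,2,\dots$. This is a base point of $\varphi_{n-2l}^{-1}$ exactly when $l=c/(c-2)$. It lies on the other line only when $c=2$, and in that case the inverse maps are still regular along the whole backward orbit. So $m_n'=V_{n-2l}$ if $l=c/(c-2)$ is a positive integer with $2l<n$.

In all other cases the point is carried regularly to one of countably many points of $S_1$. The line $\Gamma_1$ avoids these, so the multiplicity is zero.

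Put $\eta=s^c$ if $c$ is a positive integer, and $\eta=0$ otherwise. Put $\eta'=s^{2l}$ if $l=c/(c-2)$ is a positive integer, and $\eta'=0$ otherwise. The generating functions $D,U,V$ of $d_n,U_n,V_n$, summed over $n\geq1$, satisfy $U=D-\eta'V$ and $V=D-\eta U$. Together with (22) this yields
$$D(s)=\frac{s(1-\eta\eta')}{(1+s-s^2)(1-\eta\eta')-s(2-\eta-\eta')}.\tag{23}$$

Both $\eta$ and $\eta'$ are non-zero only for $c=3$ and $c=4$, that is, for $N=8$ and $N=10$. We then find respectively
$$D=\frac{s(1+s^3+s^6)}{(1-s)(1-s^2)(1-s^5)},\qquad D=\frac{s(1+s^4)}{(1-s)(1-s^2)(1-s^3)},$$
and the growth is quadratic. If both vanish, the $d_n$ are the Fibonacci numbers.

If exactly one is non-zero and equals $s^b$, then
$$D=\frac{s}{1-s-s^2+s^{b+1}}.$$
For $b=1$ ($N=4$) the degrees are bounded, and for $b=2$ ($N=6$) they grow linearly. For $b\geq3$ the denominator is positive at $0$ and vanishes at $1$ with positive slope, so it has a root in $(0,1)$. Since $d_n\geq0$, the smallest positive root is the radius of convergence.

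In the variables $v_n-t_n$ the mapping is autonomous and birationally conjugate to (1). Its $n$-th iterate has degree $d_{n-1}+2d_n+d_{n+1}$ with respect to $H_0+H_1$. We conclude:

**Theorem 4.** *For $z\neq0$ and complex $N$, the dynamical degree of the mapping (1) with $a_n=2z$ and $2R_n=Nz$ is*

*(i) $1$, if $N=2,4,6,8$ or $10$;*

*(ii) the largest real root of $\lambda^{b+1}-\lambda^b-\lambda^{b-1}+1$, if $N=2b+2$ with an integer $b\geq5$, or if $N=6+8/(b-2)$ with an even integer $b\geq8$;*

*(iii) $(1+\sqrt5)/2$ in all other cases.*

*In particular, the algebraic entropy vanishes only for the five values found in [9].*

## 7. Conclusions

The Miura transformation (4) reduces every mapping of additive E$_8$ form to the recursion (5), in which confinement becomes an exchange of points between three curves. The conservation law (15) and the drift of the coefficients then select the three affine diagrams. Within this family and under (H), confinement is thus a sufficient condition for integrability, even when the singularity patterns change irregularly from step to step. The simple equation of [9] has exactly three confining types under (H), one for each of E$_6^{(1)}$, E$_7^{(1)}$ and E$_8^{(1)}$, and it realises every element of these groups.

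Some questions remain. Theorem 2 concerns confining equations, so it does not describe the non-autonomous linearisable mappings with unconfined singularities, nor equations whose coefficients have no drift. The transformation of Theorem 1 changes shape periodically with $n$, and we make no claim about transformations that have the same shape at every step. The multiplicative equations of [10], in which the three concurrent curves should be replaced by a triangle, are the natural next case.
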